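\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[numbers,sort&compress]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}

\title{A Bianchi identity for nonlocal gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bell's theorem has motivated theories of gravity in which both sides of Einstein's equation depend on two spacetime points. The Einstein bitensors proposed so far are ambiguous and lack a Bianchi identity. We construct one that is symmetric in the two points, is identically divergence free at each of them at finite separation, and has the Einstein tensor as its coincidence limit. We prove that it is the only such object among the two-derivative expressions built from a metric bitensor. We also give point-split matter sources that obey the same conservation laws. For analytic metrics and sources, the resulting nonlinear field equation has an exact solution around the whole set of coincident points if and only if the semiclassical Einstein equation holds. For smooth ones, the same is true to all orders in the separation. No symmetry or weak-field approximation is assumed.
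\end{abstract}

\section{General motivation}

The observed violation of Bell's inequalities \cite{Bell,Hensen} indicates that spacelike separated events can be correlated in ways that locally causal theories do not allow. This led Bonder and Morales \cite{BM} to propose a version of semiclassical gravity in which the two points of the point-split energy-momentum tensor are kept apart. The geometrical side of the field equation must then be an \emph{Einstein bitensor}, a two-point object that reduces to the Einstein tensor when the points coincide. They gave three constructions, based on a conformal factor, on Synge's function, and on a bitensorial connection. They also identified three open problems: there was no criterion to choose among the constructions, a Bianchi identity seemed to be unavailable for bitensors, and no model was known to be self-consistent.

The most developed model that we know of is in their later work \cite{MB}. It treats the two points symmetrically and has been applied perturbatively to cosmology and to the Newtonian limit. However, its Einstein bitensor is not divergence free, as we verify below, and we know of no general existence theorem for any model of this kind.

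Here we address all three problems. We take the nonlocal variable to be a bitensor $h_{ab'}$ that generalizes the parallel propagator, and we define
\begin{equation}\label{G}
G^{ab'}=\frac12\,\epsilon^{acde}\,\epsilon^{b'i'j'k'}\,\nabla_c\nabla_{i'}\left(h_{dj'}h_{ek'}\right).
\end{equation}
We show that this is an Einstein bitensor with an exact Bianchi identity at each point (Theorem~\ref{t1}), that these identities single it out (Theorem~\ref{t2}), and that the semiclassical equation is the only obstruction to solving the associated field equation near coincidence (Theorem~\ref{t3}).

Several earlier ideas are related to Eq.~\eqref{G}. Two-point metrics go back to Einstein and Bargmann \cite{EB}, and two-point tensors were used to describe gravitational fields and conservation laws by Synge \cite{Synge} and Rylov \cite{Rylov}. The algebraic form of Eq.~\eqref{G} is that of the Landau--Lifshitz superpotential \cite{LL}, with one derivative moved to each point. Its vanishing is formally the astheno-K\"ahler condition of complex geometry \cite{JY}, with $(x,x')$ in the role of $(z,\bar z)$. Linearized gravity has been studied with bilocal fields \cite{DDW} and with bitensorial metric fluctuations \cite{Perche}, and the local Einstein tensor has been expressed through field correlations \cite{ZK}. To our knowledge, the three theorems below are new.

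\section{Bitensors and double forms}

Let $(M,g_{ab})$ be an oriented four-dimensional spacetime, with the conventions of Ref.~\cite{Wald}. Unprimed and primed indices refer to $x$ and $x'$. We work in a neighborhood of the diagonal $\{x=x'\}\subset M\times M$ on which Synge's function $\sigma$ and the parallel propagator, denoted by $P_{ab'}$, are smooth \cite{Poisson,Moretti21}. Square brackets denote coincidence limits. A bitensor is $O(n)$ if it vanishes on the diagonal together with its derivatives of order less than $n$. It is \emph{point symmetric} if it is unchanged when $x$ and $x'$ are exchanged along with their indices.

The first derivatives of $\sigma$ and $P_{ab'}$ vanish at coincidence, and \cite{Poisson}
\begin{equation}\label{limits}
[\nabla_a\nabla_{b'}\sigma]=-g_{ab},\qquad [\nabla_c\nabla_{d'}P_{ab'}]=\tfrac12R_{abcd}.
\end{equation}
The last sign is important, so we recall its origin. Differentiating $\nabla^c\sigma\nabla_cP_{ab'}=0$ twice shows that $[\nabla_c\nabla_dP_{ab'}]$ is antisymmetric in $c,d$. By the Ricci identity it equals $\frac12R_{abcd}$. Synge's rule then gives $[\nabla_c\nabla_{d'}P_{ab'}]=-[\nabla_d\nabla_cP_{ab'}]$.

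It is convenient to use double forms \cite{deRham}; for their one-point counterparts in curvature theory see Refs.~\cite{Kulkarni,Labbi}. A $(k,l)$-form is a $k$-form at $x$ and an $l$-form at $x'$. The product is
\[
(\alpha\otimes\alpha')(\beta\otimes\beta')=(\alpha\wedge\beta)\otimes(\alpha'\wedge\beta'),
\]
so $(1,1)$-forms commute with each other. The exterior derivatives $d$ and $d'$ at the two points commute and square to zero. We identify a bitensor $S_{ab'}$ with the form $S=S_{ab'}\,dx^a\otimes dx^{b'}$.

For a $(3,3)$-form $F=F_{cdei'j'k'}\,dx^c\wedge dx^d\wedge dx^e\otimes dx^{i'}\wedge dx^{j'}\wedge dx^{k'}$ we set
\[
(\star F)^{ab'}=\tfrac12\,\epsilon^{acde}\epsilon^{b'i'j'k'}F_{cdei'j'k'}.
\]
This map is invertible, and $dF=0$ and $d'F=0$ are equivalent to $\nabla_a(\star F)^{ab'}=0$ and $\nabla_{b'}(\star F)^{ab'}=0$, respectively. When both hold we call $\star F$ \emph{conserved}. Thus $\star dd'\Theta$ is conserved for every $(2,2)$-form $\Theta$. Conversely, every conserved bitensor has this form on a product of coordinate balls, as one sees by applying the Poincar\'e homotopy operator at each point.

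Since $P$ is an orientation-preserving isometry,
\begin{equation}\label{epseps}
\tfrac12\,\epsilon^{acde}\epsilon^{b'i'j'k'}P_{dj'}P_{ek'}=-\left(P^{ab'}P^{ci'}-P^{ai'}P^{cb'}\right).
\end{equation}
If the two tangent spaces are identified by $P$, it follows that
\begin{equation}\label{lef}
\star(P^2S)^{ab}=S^{ba}-g^{ab}S^c{}_c .
\end{equation}
In particular, $S\mapsto P^2S$ is an isomorphism from $(1,1)$-forms to $(3,3)$-forms.

\section{Semiclassical gravity}

A Bianchi identity requires a conserved source, so we first show that such sources exist. Consider a Klein--Gordon field of mass $m$ in a Hadamard state. Let $w(x,x')$ be the smooth symmetric function that remains after subtracting the Hadamard parametrix from the symmetrized two-point function. The renormalized expectation value $\langle T_{ab}\rangle$ is the coincidence limit of
\[
\hat T_{ab'}=\nabla_a\nabla_{b'}w-\tfrac12P_{ab'}\left(P^{cd'}\nabla_c\nabla_{d'}+m^2\right)w+\tfrac12\left(c_{ac}P^c{}_{b'}+P_a{}^{c'}c_{c'b'}\right),
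\]
where $c_{ab}$ is a local geometrical tensor that may include a cosmological term \cite{Christensen,WaldQFT,Moretti03}. In general $\hat T_{ab'}$ is not conserved. We replace it by
\begin{equation}\label{T}
T=\star dd'\Theta,\qquad \Theta=-\,d\sigma\,d'\sigma\,S,\qquad S_{ab'}=\hat T_{ab'}-\tfrac13P_{ab'}P^{cd'}\hat T_{cd'}.
\end{equation}
This bitensor is conserved and point symmetric, and it is built from $w$ at separated points.

To find its coincidence limit, note that $d\sigma\,d'\sigma=O(2)$, so both derivatives must act on this factor. The Leibniz rule gives $dd'(d\sigma\,d'\sigma)=-(dd'\sigma)^2$. Equations~\eqref{limits} and \eqref{lef} then yield
\[
[T^{ab'}]=[S]^{ba}-g^{ab}[S]^c{}_c=[\hat T^{ab'}]=\langle T^{ab}\rangle .
\]
Only the smoothness and point symmetry of $\hat T_{ab'}$ were used, so the prescription applies to other matter models as well.

For a massless field there is also a source whose conservation follows from the wave equation. For a symmetric bidistribution $W$, let
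\begin{equation}\label{T0}
T_0^{ab'}=\tfrac12\nabla^a\nabla^{b'}W+\tfrac12\star\!\left((dd'\sigma)^2\,dd'W\right)^{ab'}.
\end{equation}
The form in the second term is annihilated by $d$ and $d'$. Hence $\nabla_aT_0^{ab'}=\frac12\nabla^{b'}\Box W$, and similarly at $x'$. Thus $T_0$ is conserved for the symmetrized two-point function of any state, Hadamard or not. By Eq.~\eqref{lef}, it is the usual symmetrized point-split tensor in flat spacetime, and it has the usual coincidence limit in any spacetime when $W$ is smooth.

\section{Nonlocal geometries}

Following Ref.~\cite{BM}, we require that the theory keep a conventional causal structure and recover $G_{ab}$ at coincidence. We add the requirements of point symmetry and conservation. Our variable is a \emph{metric bitensor}, by which we mean a smooth point-symmetric $(1,1)$-form
\begin{equation}\label{adm}
h=P+O(3).
\end{equation}
It is nondegenerate near the diagonal, and the causal structure is that of $[h_{ab'}]=g_{ab}$. The $O(3)$ term is the nonlocal part of the geometry.\footnote{Terms of second order in the separation do affect coincidence limits of curvatures. For instance, in normal coordinates centered at $x'$ one has $\nabla_\mu\nabla_\nu\sigma=g_{\mu\nu}+\frac12x^\rho\partial_\rho g_{\mu\nu}$, which doubles the quadratic term of the metric. The Einstein tensor of $\nabla_a\nabla_b\sigma$, regarded as a metric at fixed $x'$, therefore tends to $2G_{ab}$. Read in this way, the second construction of Ref.~\cite{BM} needs a factor $1/2$.}

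\subsection*{Bianchi identity}

In terms of double forms, Eq.~\eqref{G} reads $G=\star dd'(h^2)$.

\begin{theorem}\label{t1}
For every metric bitensor, $G^{ab'}$ is point symmetric and satisfies
\[
\nabla_aG^{ab'}=0,\qquad \nabla_{b'}G^{ab'}=0,\qquad [G^{ab'}]=R^{ab}-\tfrac12Rg^{ab}.
\]
\end{theorem}

\begin{proof}
Exchanging the points preserves $h^2$ and interchanges the commuting operators $d$ and $d'$, which gives point symmetry. Conservation follows from $d^2=d'^2=0$. Only two derivatives appear, so by Eq.~\eqref{adm} we may put $h=P$ to compute the limit. In that case Eq.~\eqref{epseps} gives
\begin{equation}\label{GP}
G^{ab'}=-\nabla_c\nabla_{d'}\left(P^{ab'}P^{cd'}-P^{ad'}P^{cb'}\right).
\end{equation}
At coincidence, only the terms with both derivatives on the same factor survive. By Eq.~\eqref{limits},
\[
[G^{ab'}]=-\tfrac12\left(R^{ab}{}_{cd}\,g^{cd}+g^{ab}R^{cd}{}_{cd}-R^{ad}{}_{cd}\,g^{cb}-g^{ad}R^{cb}{}_{cd}\right)=R^{ab}-\tfrac12Rg^{ab}.\qedhere
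\]
\end{proof}

There is also an uncontracted identity. The $(2,2)$-form $dd'h$ is annihilated by $d$ and $d'$. By Eq.~\eqref{limits} and the cyclic identity, its coincidence limit is $\frac14R_{abcd}\,dx^a\wedge dx^b\otimes dx^c\wedge dx^d$, so it is a Riemann bitensor.

\subsection*{Uniqueness}

In general relativity, the Einstein tensor is characterized as the conserved two-derivative expression built from the metric (see Ref.~\cite{Lovelock} and references therein). We prove the analogous result for expressions built from $h(x,x')$ alone. We state it for $(3,3)$-forms, since their conservation can be expressed without additional structure. Note that neither point symmetry nor Eq.~\eqref{adm} restricts $h$ near a pair of distinct points.

\begin{theorem}\label{t2}
Suppose that a $(3,3)$-form $E$ is assigned to every $(1,1)$-form $h$ with positive determinant. Suppose that, in all independently chosen oriented charts around $x$ and $x'$, its components are given by the same expression
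\[
E=a(h)\,\partial^2h+b(h)\,\partial h\,\partial h ,
\]
where the coefficients are smooth and each derivative may act at either point. If $dE=d'E=0$ for all $h$, then $E=c\,dd'(h^2)$ for a constant $c$.
\end{theorem}

Requiring the correct coincidence limit then fixes $c=1$.

\begin{proof}
From now on $\partial$ and $\partial'$ denote derivatives at $x$ and $x'$. The rescaling $x\to\lambda x$, $x'\to x'/\lambda$ leaves the components of $h$ and $E$ unchanged, while $\partial$ and $\partial'$ scale oppositely. Hence each term of $E$ contains one $\partial$ and one $\partial'$.

A linear change of coordinates makes $h$ the unit matrix at a given pair of points. The changes that preserve this condition form $GL^+(4)$, under which a lower primed index behaves as an upper unprimed one. In the second-derivative term, substitute $\partial_c\partial_{d'}h_{ab'}\to p_cq_{d'}k_{ab'}$. We may regard $k$ and the dual of this term as matrices, $p$ as a row, and $q$ as a column. By the first fundamental theorem of invariant theory \cite{Weyl}, equivariant multilinear maps are combinations of contractions. The symbol is therefore
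\[
\mathcal E=e_1(pq)k+e_2\,qpk+e_3\,kqp+e_4(pkq)\mathbf 1+e_5(pq)(\tr k)\mathbf 1+e_6(\tr k)\,qp .
\]
The third-derivative terms of $dE=d'E=0$ give $p\,\mathcal E=0$ and $\mathcal E q=0$. These conditions amount to
\[
e_1=-e_2=-e_3=e_4,\qquad e_5=-e_6,
\]
so the allowed symbols form a two-dimensional space.

The forms $dd'(h^2)$ and $h^2\,dd'\ln\det h$ are both covariant and of the assumed type. For the second, note that a change of charts adds to $\ln\det h$ a function of $x$ plus a function of $x'$. Both symbols contain $p$ and $q$ as exterior factors, so they belong to the allowed space. They are independent, since both are nonzero and only the second vanishes for all traceless $k$. Consequently,
\[
E=c\,dd'(h^2)+\tilde c\,h^2\,dd'\ln\det h+Q,
\]
where $Q=Q(h;\partial h,\partial'h)$ is covariant and bilinear in $\partial h$ and $\partial'h$.

A quadratic change of the primed coordinates removes, at a given pair of points, the part of $\partial_{d'}h_{ab'}$ that is symmetric in $d',b'$. Hence $Q$ vanishes wherever $d'h=0$. Now take
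\[
h=\mathrm{diag}\left(\exp(x^2),\,1,\,\exp(x^3x'^3),\,1\right),
\]
where the superscripts label the coordinates $x^1,\dots,x^4$. Here $d'h=0$, so $E=\tilde c\,h^2(dx^3\otimes dx'^3)$ and
\[
dE=\pm2\tilde c\,\exp(x^2)\,dx^1\wedge dx^2\wedge dx^3\wedge dx^4\otimes dx'^1\wedge dx'^3\wedge dx'^4 .
\]
Thus $\tilde c=0$.

It follows that $dQ=0$ for every $h$. The mixed second derivatives of $h$ enter $dQ$ only through $dx^e\wedge Q(h;\partial h,\partial_e\partial'h)$, and they can be prescribed independently of the other derivatives. Choosing $\partial_e\partial'h=\xi_ev$, we get $\xi\wedge Q(h;\partial h,v)=0$ for all $\xi$ and $v$. In four dimensions, a three-form whose exterior product with every covector vanishes is zero. Hence $Q=0$.
\end{proof}

\subsection*{Field equation}

We now turn to the nonlocal Einstein equation
\begin{equation}\label{EE}
G^{ab'}=8\pi T^{ab'}.
\end{equation}
It is a nonlinear equation in eight variables, and Eq.~\eqref{adm} already fixes the unknown through second order on the diagonal. One might expect its higher Taylor coefficients to impose further conditions on the metric or on the state. The next result shows that they do not.

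\begin{theorem}\label{t3}
Let $t$ be a smooth function on $M$ with timelike gradient. Let $T=\star dd'\Theta$, where $\Theta$ is a smooth point-symmetric $(2,2)$-form defined near the diagonal. The following are equivalent.
\begin{enumerate}
\item[(i)] The local equation $R^{ab}-\frac12Rg^{ab}=8\pi[T^{ab'}]$ holds.
\item[(ii)] On some neighborhood of the whole diagonal there is a metric bitensor for which Eq.~\eqref{EE} holds, together with all its derivatives, at every pair with $t(x)=t(x')$.
\end{enumerate}
If $g_{ab}$, $t$, and $\Theta$ are real analytic, these are also equivalent to the following.
\begin{enumerate}
\item[(iii)] On some neighborhood of the whole diagonal there is an analytic metric bitensor that solves Eq.~\eqref{EE} exactly.
\end{enumerate}
\end{theorem}

For the source \eqref{T}, condition (i) is the semiclassical Einstein equation. Locally in $M$, the theorem applies to every smooth, conserved, point-symmetric source.

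The proof uses a Poincar\'e lemma along the diagonal. Its algebraic part is of the type studied in Refs.~\cite{DVH,BB}, and we prove it directly.

\begin{lemma}
If a $(2,2)$-form $Y_0$ satisfies $[dd'Y_0]=0$, there are double forms $\alpha$ and $\beta$ such that $Y_0-d\alpha-d'\beta=O(3)$. They can be taken analytic if $Y_0$, $g_{ab}$, and $t$ are analytic.
\end{lemma}

\begin{proof}
Subtracting $d\alpha+d'\beta$ does not change $dd'Y_0$. It therefore suffices to show that, if $Y_0=O(N)$ with $N\in\{0,1,2\}$, such a subtraction makes it $O(N+1)$.

Use the coordinates $X=(x+x')/2$ and $s=x-x'$. The leading Taylor term of $Y_0$ is a $(2,2)$-form $y$ whose coefficients are homogeneous polynomials of degree $N$ in $s$. It defines a tensor at $X$. On leading terms, $d$ and $d'$ act as $\delta$ and $-\delta'$, where
\[
\delta=dx^\mu\wedge\frac{\partial}{\partial s^\mu},\qquad \delta'=dx'^\mu\wedge\frac{\partial}{\partial s^\mu}.
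\]
We have $\delta\delta'y=0$, trivially if $N<2$ and by hypothesis if $N=2$. We claim that $y\in\operatorname{im}\delta+\operatorname{im}\delta'$.

Introduce the positive inner product in which the monomials $(m!)^{-1/2}s^m\,dx^I\otimes dx'^J$ are orthonormal, where $m$ is a multi-index and $I,J$ are increasing. The adjoints of $\delta$ and $\delta'$ are the contractions $\iota$ and $\iota'$ of the first and second factor with $s$. Subtract from $y$ its orthogonal projection on $\operatorname{im}\delta+\operatorname{im}\delta'$. This preserves $\delta\delta'y=0$ and gives $\iota y=\iota'y=0$. We must show that now $y=0$.

For $N=0$ this is immediate. For $N=1$, write the components of $y$ as $s^ey_{e\,ab\,cd}$. The two conditions say that the coefficients are antisymmetric in $e,a,b$ and in $e,c,d$. They are then antisymmetric in five indices, so they vanish.

For $N=2$, we use that, on $(k,l)$-forms of polynomial degree $n$,
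\[
\delta\iota+\iota\delta=n+k,\qquad \delta'\iota'+\iota'\delta'=n+l,\qquad \delta'\iota-\iota\delta'=B:=\sum_\mu dx'^\mu\wedge i_\mu ,
\]
where $i_\mu$ contracts the first factor with the $\mu$th basis vector. These relations give $\|\delta'y\|^2=4\|y\|^2$ and $\iota\delta'y=-By$. Hence
\[
0=\|\delta\delta'y\|^2=3\|\delta'y\|^2-\|\iota\delta'y\|^2=12\|y\|^2-\|By\|^2 .
\]
As a map from $(2,2)$-forms to $(1,3)$-forms, $B$ has matrix entries $0,\pm1$, with at most two nonzero entries in each column and three in each row. By the Cauchy--Schwarz inequality, $\|By\|^2\le6\|y\|^2$. Thus $y=0$, which proves the claim.

We can therefore write the original leading term as $y=\delta a-\delta'b$, with $a,b$ of degree $N+1$. At each point of $M$, choose the solution of least norm with respect to the Riemannian metric $g_{ab}+2\nabla_at\nabla_bt/|\nabla^ct\nabla_ct|$. The linear map involved has constant rank, so this defines smooth, or analytic, tensor fields. Extend them off the diagonal by replacing $s^a$ with $\nabla^a\sigma$ and transporting the indices of the second factor with $P$. This gives the required $\alpha$ and $\beta$.
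\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
By Theorem~\ref{t1}, each of (ii) and (iii) implies (i). Conversely, (i) says that $Y_0=8\pi\Theta-P^2$ satisfies $[dd'Y_0]=0$. Applying the lemma and symmetrizing in the two points, we obtain a point-symmetric form $Y$ with
\begin{equation}\label{Y}
Y=O(3),\qquad dd'(P^2+Y)=8\pi\,dd'\Theta .
\end{equation}

\emph{Reduction to a system without constraints.} By Eq.~\eqref{lef}, every $(2,2)$-form has a unique decomposition
\[
Z=Z_0+Pu,\qquad PZ_0=0,
\]
where $u$ is the $(1,1)$-form that solves $P^2u=PZ$. Let $p$ and $q$ be covectors at $x$ and $x'$, and put $p\cdot q=P^{ab'}p_aq_{b'}$. Let $j_q$ contract the first factor with $P^{ab'}q_{b'}$, and let $j'_p$ contract the second factor with $p_aP^{ab'}$. These two operators commute. With forms acting by left multiplication, we also have
\[
j_qP+Pj_q=q,\qquad j'_pP+Pj'_p=p,\qquad j_q\,p+p\,j_q=p\cdot q .
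\]
Using these relations in turn, together with $PZ_0=0$, we find
\[
Pj_qj'_pZ_0=q\,j'_pZ_0-j_q\,p\,Z_0=q\,j'_pZ_0+p\,j_qZ_0-(p\cdot q)Z_0 .
\]
Therefore
\begin{equation}\label{symbol}
P\left((p\cdot q)u-j_qj'_pZ_0\right)+p\,j_qZ_0+q\,j'_pZ_0=(p\cdot q)Z .
\end{equation}

Let $D=P^{ab'}i_a\nabla_{b'}$ and $D'=P^{ab'}i'_{b'}\nabla_a$, where $i$ and $i'$ contract the first and second factor. Their symbols are $j_q$ and $j'_p$. Define the linear second-order operators
\begin{align*}
KZ&=\tfrac12P^{ab'}\nabla_a\nabla_{b'}u-\tfrac14(DD'+D'D)Z_0,\\
LZ&=2P\,KZ+dDZ_0+d'D'Z_0 .
\end{align*}
Both commute with the exchange of the points. By Eq.~\eqref{symbol}, the principal symbol of $L$ is $p\cdot q$ times the identity. Consider the system
\begin{equation}\label{Z}
LZ+(KZ)^2=Y,
\end{equation}
which has 36 equations for the 36 components of $Z$. If $Z$ solves it, then $h=P+KZ$ satisfies
\[
h^2=P^2+Y-dDZ_0-d'D'Z_0 .
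\]
Applying $dd'$ and using Eq.~\eqref{Y} gives Eq.~\eqref{EE}. It remains to find a point-symmetric solution with $KZ=O(3)$.

\emph{Existence.} Let $\tau=t(x)-t(x')$. The hypersurface $\Sigma=\{\tau=0\}$ contains the diagonal. We require that $Z$ and its first derivatives vanish on $\Sigma$. In coordinates that include $\tau$, the coefficient of $\partial_\tau^2Z$ in $LZ$ is the scalar $-P^{ab'}\nabla_at\nabla_{b'}t$, which is positive on the diagonal.

At a point of the diagonal, $Y=0$, so Eq.~\eqref{Z} is satisfied when $Z$ and its first two derivatives vanish there. The quadratic term does not contribute to the linearization at these values. By the implicit function theorem, near these values Eq.~\eqref{Z} is equivalent to
\begin{equation}\label{normal}
\partial_\tau^2Z=\mathcal F .
\end{equation}
Here $\mathcal F$ depends on the coordinates, on $Z$, and on its derivatives of order at most two other than $\partial_\tau^2Z$. Moreover, $\mathcal F$ vanishes on the diagonal when $Z$ and those derivatives vanish.

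In the analytic case $\mathcal F$ is analytic. The Cauchy--Kovalevskaya theorem \cite{John} then gives, near each point of the diagonal, a unique analytic solution of Eq.~\eqref{normal} with zero Cauchy data. All its second derivatives vanish on the diagonal, so $Z=O(3)$. It is the only analytic germ with zero data and $Z=O(3)$ that solves Eq.~\eqref{Z}, and this characterization is independent of coordinates. The local solutions therefore patch together on a neighborhood of the whole diagonal. Exchanging the points preserves the equation, $\Sigma$, and the data, so uniqueness also gives point symmetry.

In the smooth case, Eq.~\eqref{normal} and its $\tau$-derivatives uniquely determine all derivatives of $Z$ on $\Sigma$ near the diagonal. By Borel's lemma there is a smooth $Z$ with these derivatives. By uniqueness, symmetrizing in the two points does not change them. Again $Z=O(3)$. Equation~\eqref{Z}, and hence Eq.~\eqref{EE}, now holds with all derivatives on $\Sigma$.

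\emph{Order of vanishing.} Suppose that $Z=O(N)$ with $N=3$ or $4$, and let $z$ be its Taylor term of degree $N$ in $s$. Choose coordinates with $x^0=t$, so that $s^0=\tau$. The Cauchy data imply that $z$ is divisible by $(s^0)^2$. Since $(KZ)^2=O(2N-4)$ and $Y=O(3)$, neither contributes to Eq.~\eqref{Z} at degree $N-2$. At that degree the equation is
\[
g^{\mu\nu}(X)\frac{\partial^2z}{\partial s^\mu\partial s^\nu}=0 .
\]
If $z\ne0$, let $(s^0)^rz_r$ be its term with the lowest power of $s^0$, so $r\ge2$. The coefficient of $(s^0)^{r-2}$ in the last equation is $g^{00}r(r-1)z_r\neq0$, a contradiction. Hence $z=0$. Applying this for $N=3$ and then $N=4$ gives $Z=O(5)$. Thus $KZ=O(3)$, and $h=P+KZ$ is a metric bitensor.
\end{proof}

\subsection*{Conformal factor}

In de Sitter spacetime the field equation can be integrated explicitly with a two-point conformal factor, an idea taken from the first construction of Ref.~\cite{BM}. Let $H$ be the Hubble rate and let $\mu<\pi/H$ be the geodesic distance between spacelike separated points. Put $n_a=\nabla_a\mu$ and $n_{a'}=\nabla_{a'}\mu$, so that $P_a{}^{b'}n_{b'}=-n_a$. With $A=H\cot H\mu$ and $C=-H/\sin H\mu$, one has \cite{AJ}
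\begin{gather*}
\nabla_an_b=A(g_{ab}-n_an_b),\qquad \nabla_an_{b'}=C(P_{ab'}+n_an_{b'}),\\
\nabla_aP_{bc'}=-(A+C)(g_{ab}n_{c'}+P_{ac'}n_b).
\end{gather*}
Take $h=\Omega(\mu)P$ and set $f=d(\Omega^2)/d\mu+2(A+C)\Omega^2$. These relations give
\[
\nabla_c\left[\Omega^2\left(P^{ab'}P^{cd'}-P^{ad'}P^{cb'}\right)\right]=-f\left(P^{ab'}n^{d'}-P^{ad'}n^{b'}\right),
\]
where the square brackets only group terms. Taking the second divergence, we obtain
\[
G^{ab'}=\left(\frac{df}{d\mu}+2Af\right)\left(P^{ab'}+n^an^{b'}\right)+3Cf\,n^an^{b'} .
\]
For $\Omega=1$ we have $f=-2H\tan(H\mu/2)$, and the coincidence limit is $-3H^2g^{ab}$, in agreement with Theorem~\ref{t1}.

An invariant source has the form $T^{ab'}=\chi(\mu)(P^{ab'}+n^an^{b'})+\rho(\mu)n^an^{b'}$. It is conserved precisely when $3C\chi=d\rho/d\mu+3A\rho$, so it is then determined by $\rho$. Because $G^{ab'}$ is also conserved, Eq.~\eqref{EE} reduces to the single equation $3Cf=8\pi\rho$. For a smooth source, the solution with $\Omega(0)=1$ is
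\[
\Omega^2(\mu)=\frac{1}{\cos^4(H\mu/2)}\left(1-\frac{8\pi}{3H}\int_0^\mu\rho(\nu)\,\sin(H\nu)\cos^4(H\nu/2)\,d\nu\right),
\]
valid as long as the right-hand side is positive. Since $\rho$ is even in $\mu$,
\[
\Omega^2=1+\tfrac16\left(3H^2-8\pi\rho(0)\right)\mu^2+O(\mu^4).
\]
Thus Eq.~\eqref{adm} is equivalent to the Friedmann equation, as Theorem~\ref{t3} leads one to expect.

This example also allows a comparison with Ref.~\cite{MB}. For vanishing bitensorial contorsion, the Einstein bitensor defined there equals $-3H^2P^{ab'}$ in de Sitter spacetime. Its divergence is $-9H^3\tan(H\mu/2)\,n^{b'}$, which is nonzero for $\mu>0$.

\section{Discussion}

The form of Eq.~\eqref{G} leads to a Gauss law for pairs of regions. Let $V$ and $V'$ be compact oriented hypersurfaces with boundary, such that Eq.~\eqref{EE} holds on $V\times V'$. Applying Stokes' theorem at each point gives
\[
\oint_{\partial V}\oint_{\partial V'}h^2=8\pi\int_V\int_{V'}\star^{-1}T .
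\]
The integrated two-point source of two spacelike separated regions is therefore fixed by the nonlocal geometry on their boundaries.

Reference~\cite{BM} also asks whether theories of this kind have a well-posed initial value problem. Theorem~\ref{t3} constructs $h$ by evolving in the relative time, and it does not assert that $h$ is unique. Evolution in the common time $t+t'$ is, in fact, ill posed at the linear level. To see this, perturb flat spacetime by
\[
\delta h=\psi(t,z,t',z')\left(dx^1\otimes dx'^2+dx^2\otimes dx'^1\right),
\]
where $z=x^3$. The linearized vacuum equation $dd'(P\,\delta h)=0$ becomes $\partial_t\partial_{t'}\psi=\partial_z\partial_{z'}\psi$. For every $\kappa>0$ it is solved by
\[
\psi=e^{\kappa(t+t')}\sum_{j=0}^2c_j\cos\!\left(\sqrt j\,\kappa(t-t')\right)\cos\!\left(\sqrt{j+1}\,\kappa(z-z')\right),\qquad (c_0,c_1,c_2)=(1,-2,1).
\]
These perturbations are point symmetric and $O(4)$, and they have $dd'\delta h\neq0$. Their derivatives at $t+t'=0$ are bounded by powers of $\kappa$, while their growth rate $\kappa$ is arbitrarily large. They do not affect $g_{ab}$. By Theorem~\ref{t2}, this behavior cannot be avoided by choosing another conserved two-derivative Einstein bitensor built from $h$. A physical rule for selecting $h$ must therefore involve more than free data at a fixed common time.

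Our results have other limitations. Theorem~\ref{t3} extends solutions of semiclassical gravity and does not produce them. It concerns a neighborhood of the diagonal, and exactness away from $\Sigma$ is proved only in the analytic case. It also needs a source that is regular at coincidence. Thus, although Eq.~\eqref{T0} is conserved for non-Hadamard states, the existence theorem does not cover them. The uniqueness theorem concerns only the geometrical side, since conserved sources with a given coincidence limit are not unique.

Finally, no source built from the two-point function alone can detect every Bell correlation. For four orthogonal modes, the Bell state $(a_0^\dagger b_0^\dagger+a_1^\dagger b_1^\dagger)|0\rangle/\sqrt2$ has the same two-point function as the equal mixture of its two terms, because no operator quadratic in the field connects them. A geometry that distinguishes these states would have to couple to higher correlation functions. This applies equally to the models of Refs.~\cite{BM,MB}.

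\section{Conclusions}

Bitensorial gravity admits an exact Bianchi identity. The Einstein bitensor $\star dd'(h^2)$ is conserved at both points, treats them symmetrically, and reduces to the Einstein tensor at coincidence. Conservation determines it, up to normalization, among the two-derivative expressions in a metric bitensor. It can be coupled to a conserved point-split source, and every solution of the semiclassical Einstein equation that admits a time function with timelike gradient extends to the nonlocal theory near the diagonal. The extension is exact in the analytic case and holds to all orders in the smooth case. The main questions left open are how to select one extension on physical grounds and how to include sources that are singular at coincidence.

\end{document}
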